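# A short proof of the diffusive–mean field limit theorems for weakly interacting diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgadino, Gvalani and Pavliotis identified the two iterated diffusive–mean field limits of weakly interacting diffusions with periodic potentials. They showed that the limits commute at high temperature and can differ after a phase transition. We give short, self-contained proofs. One limit follows from Itô's formula applied to a single exponential function. The other follows from conditioning on all particles but one in the Dirichlet principle.

## 1. Setting and statements

Let $V,W$ be smooth $1$-periodic functions on $\mathbb R^d$, with $W$ even (as is implicit in [1]). Let $\beta>0$ and $\sigma=1/\beta$. We write $d_2$ for the quadratic Wasserstein distance.

**The particles.** On $\mathbb R^{dN}$ consider
$$dY_s=-\nabla H_N(Y_s)\,ds+\sqrt{2\sigma}\,dB_s,\qquad H_N(y)=\sum_iV(y_i)+\frac1{2N}\sum_{i\ne j}W(y_i-y_j).$$
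Let $\rho_t^{\varepsilon,N}$ be the law of $\varepsilon Y_{t/\varepsilon^2}$. The initial law $\rho_0^{\varepsilon,N}$ is symmetric in the particles.

For symmetric laws $\rho^N$ and $\Pi\in\mathcal P(\mathcal P(\mathbb R^d))$, we write $\rho^N\to\Pi$ if, for every $n$, the $n$-particle marginal of $\rho^N$ converges weakly to $\int\rho^{\otimes n}\,\Pi(d\rho)$. We use the same notation on the torus.

**The mean field process.** Put $U_\nu=V+W*\nu$. The McKean process on $\mathbb R^d$ solves
$$dY_s=-\nabla U_{\nu_s}(Y_s)\,ds+\sqrt{2\sigma}\,dB_s,\qquad \nu_s=\operatorname{Law}(Y_s \bmod \mathbb Z^d).\tag{1}$$
When $\varepsilon Y_0$ has law $\rho_0^\varepsilon$, we write $\nu_s^\varepsilon$ for $\nu_s$ and $S_t^\varepsilon\rho_0^\varepsilon$ for the law of $\varepsilon Y_{t/\varepsilon^2}$. The measures $\nu_s$ solve
$$\partial_s\nu=\sigma\Delta\nu+\nabla\cdot(\nu\nabla U_\nu)\quad\text{on }\mathbb T^d.\tag{2}$$
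A *steady state* is a probability measure that is a stationary weak solution of (2). The *free energy* on $\mathcal P(\mathbb T^d)$ is
$$F=\sigma\operatorname{Ent}+G,\qquad \operatorname{Ent}(\nu)=\int\nu\log\nu,\qquad G(\nu)=\int \Big(V+\tfrac12W*\nu\Big)\,d\nu .$$

**Effective matrices.** For a smooth function $U$ on a torus $\mathbb T^m$, let $g_U=e^{-\beta U}/\int e^{-\beta U}$. Let $\Psi:\mathbb T^m\to\mathbb R^m$ solve the cell problem $\nabla\cdot(g_U\nabla\Psi_k)=-\partial_kg_U$ for $1\le k\le m$, and set
$$A(U)=\sigma\int(I+\nabla\Psi)\,g_U .$$
Write $A_\nu=A(U_\nu)$, $A^N=A(H_N)$ and $M_N=g_{H_N}$. Steady states and minimisers of $F$ satisfy $\nu=g_{U_\nu}$ (see §3), so these are the matrices of [1]. The semigroup of $\partial_t\rho=\nabla\cdot(A\nabla\rho)$ is
$$T_t^A\rho=\rho*\mathcal N(0,2tA).$$

Fix $t>0$. The next two theorems contain the two main results of [1], Theorems 1.5 and 1.7 in the arXiv numbering.

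**Theorem 1 ($N\to\infty$, then $\varepsilon\to0$).** *Suppose that for some steady state $\nu^*$, some $C$ and some $p>1$,*
$$\sup_{\varepsilon}d_2^2(\nu_s^\varepsilon,\nu^*)\le Cs^{-p}\qquad(s>0).\tag{A}$$
*Put $A=A_{\nu^*}$. Then*
$$d_2\big(S_t^\varepsilon\rho_0^\varepsilon,\;T_t^{A}\rho_0^\varepsilon\big)\to0\qquad(\varepsilon\to0).\tag{3}$$
*Hence, if $\rho_0^\varepsilon\to\rho_0$ weakly (respectively in $d_2$), then $S_t^\varepsilon\rho_0^\varepsilon\to T_t^A\rho_0$ weakly (respectively in $d_2$). If also $\rho_0^{\varepsilon,N}\to\delta_{\rho_0^\varepsilon}$ for each $\varepsilon$, then*
$$\lim_{\varepsilon\to0}\lim_{N\to\infty}\rho_t^{\varepsilon,N}=\delta_{T_t^A\rho_0}.$$

In [1] the $d_2$ conclusion is stated with $\rho_0$ the weak limit of $\rho_0^\varepsilon$, but the proof uses convergence of the data in $d_2$. This is necessary, as $V=W=0$ and $\rho_0^\varepsilon=(1-\varepsilon^2)\delta_0+\varepsilon^2\delta_{1/\varepsilon}$ on $\mathbb R$ show. Statement (3) needs no convergence of the data.

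**Theorem 2 ($\varepsilon\to0$, then $N\to\infty$).** *Suppose that $F$ has a unique minimiser $\nu^{\min}$, or more generally that $M_N\to\delta_{\nu^{\min}}$ for some minimiser $\nu^{\min}$. Put $A=A_{\nu^{\min}}$. Then*
$$\|A^N-I_N\otimes A\|_{\rm op}\to0,\tag{4}$$
*where $I_N\otimes A$ is block diagonal with $N$ blocks $A$. If $\rho_0^{\varepsilon,N}\to\rho_0^N$ weakly as $\varepsilon\to0$, and $\rho_0^N\to\Pi_0$, then*
$$\lim_{N\to\infty}\lim_{\varepsilon\to0}\rho_t^{\varepsilon,N}=\lim_{N\to\infty}T_t^{A^N}\rho_0^N=(T_t^A)_\#\Pi_0 .$$

We also prove the resulting dichotomy, Corollaries 1.11 and 1.14 of [1].

**Corollary 3.** *Let $\rho_0^{\varepsilon,N}=(\rho_0^\varepsilon)^{\otimes N}$, with $\rho_0^\varepsilon\to\rho_0$ weakly.*

*(a) Let $K=\|\nabla V\|_\infty+2\|\nabla W\|_\infty$, and let $c_d$ be the dimensional constant (10). If $\beta c_dK<1$, the two iterated limits exist and agree.*

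*(b) Let $d=1$, $V=-\eta\cos2\pi x$ and $W=-\cos2\pi x$, with $0<\eta<1$. Then $F$ has a unique minimiser. There is $\beta_c\in(0,\infty)$ such that another steady state $\nu^*$ exists exactly when $\beta\ge\beta_c$. For any such $\nu^*$, take $\rho_0^\varepsilon=\operatorname{Law}(\varepsilon\zeta)$, where $\zeta \bmod 1$ has law $\nu^*$. Then the two iterated limits exist and differ.*

## 2. Previous proofs and what is new

The proof of Theorem 1 in [1, §2 and Appendix A] solves a time-dependent cell problem and estimates the solution and its time derivative in high Sobolev norms. It then builds a reflection coupling with a stationary process and applies the ergodic theorem and the martingale central limit theorem.

The proof of Theorem 2 in [1, §3] passes to the limit in the $N$-particle cell problem. It uses a priori estimates, an approximate factorisation of $M_N$ obtained from an Arzelà–Ascoli argument on $\mathcal P(\mathbb T^d)$, weak $H^1$ compactness and parabolic compactness.

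Pavliotis and Zanoni [2] revisit the first limit when the steady state is unique. They freeze the interaction at that state and treat the frozen process by the ergodic theorem and the martingale central limit theorem. Gastaldello, Pavliotis, Stoltz and Vaes [3] treat both limits for kinetic dynamics, using this linearisation and hypocoercivity. They also count the steady states in the example of Corollary 3(b). These are the closest treatments I know.

The contribution here is the proof, which reduces both theorems to two direct estimates.

* **Lemma 4** computes the Laplace transform of the displacement up to a small error, uniformly in the starting point. As in [2], we freeze the interaction. We need no time-dependent corrector, coupling to a stationary process, ergodic theorem or martingale central limit theorem. The same lemma gives the diffusive limit at fixed $N$, which [1] quotes.
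* **Lemma 5** traps $A^N$ between two scalar multiples of $I_N\otimes A$. We never estimate the $N$-particle corrector or take its limit. We obtain the operator norm convergence (4), where [1] proves entrywise convergence.

The underlying devices are classical. The function in Lemma 4 is a perturbed test function [4, 5] in exponential form, or equivalently an approximate Bloch eigenfunction. Lemma 5 combines the Dirichlet principle of homogenisation [6] with a comparison of densities in the style of Holley and Stroock [7].

Propagation of chaos [8] and concentration of the Gibbs measure [9] are quoted in [1]. We include their standard short proofs. No result of [1–3] is used.

## 3. Preliminaries

Besides Itô's formula, we use the following textbook facts.

* **(F1)** Let $U$ be smooth on $\mathbb T^m$ and $L=\sigma\Delta-\nabla U\cdot\nabla=\sigma g_U^{-1}\nabla\cdot(g_U\nabla\,\cdot\,)$. For every smooth periodic $f$ there is a smooth periodic $\theta$ with $L\theta=f-\int fg_U$, unique up to a constant (Lax–Milgram and elliptic regularity). In particular, the cell problem is solvable.
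* **(F2)** If Laplace transforms of probability measures on $\mathbb R^m$ converge everywhere to that of a Gaussian, the measures converge weakly and with all moments, hence in $d_2$. Also, $d_2^2$ is jointly convex under mixtures [10, Theorems 6.9 and 4.8].
* **(F3)** Equation (1) has a unique solution. For symmetric laws, $\rho^N\to\delta_\rho$ if and only if the empirical measure tends to $\rho$ in probability [8, Chapter I].
* **(F4)** $\operatorname{Ent}(\nu)=\sup\{\int\varphi\,d\nu:\varphi\in C(\mathbb T^d),\ \int e^\varphi dx=1\}$ (the Donsker–Varadhan formula). Thus $F$ is lower semicontinuous on the compact space $\mathcal P(\mathbb T^d)$ and has a minimiser.

On $\mathcal P(\mathbb T^d)$, the distance $d_2$ is bounded and metrises weak convergence. Since $W$ and $\nabla W$ are Lipschitz,
$$\|W*(\mu-\nu)\|_{C^1}\le C\,d_2(\mu,\nu).\tag{5}$$

**The Dirichlet principle.** For $\xi\in\mathbb R^m$ let $\psi_\xi=\xi\cdot\Psi$. The cell problem says that $L(\xi\cdot y+\psi_\xi)=0$. Equivalently, $\xi+\nabla\psi_\xi$ is orthogonal in $L^2(g_U)$ to all gradients of periodic functions. Hence $A(U)_{jk}=\sigma\int(e_j+\nabla\Psi_j)\cdot(e_k+\nabla\Psi_k)\,g_U$ is symmetric, and
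$$\xi\cdot A(U)\xi=\sigma\int|\xi+\nabla\psi_\xi|^2g_U=\min_{\varphi\in C^\infty(\mathbb T^m)}\sigma\int|\xi+\nabla\varphi|^2g_U .\tag{6}$$

**Steady states.** Take $U=U_\nu$ and $g=g_U$. The measure $\nu$ is steady exactly when $\int L\theta\,d\nu=0$ for all smooth periodic $\theta$. By (F1), this means $\nu=g$.

Every minimiser $\nu$ of $F$ is steady. Indeed, convexity of $\operatorname{Ent}$ gives, as $\tau\downarrow0$,
$$0\le F\big((1-\tau)\nu+\tau g\big)-F(\nu)\le-\tau\sigma\int\nu\log(\nu/g)+O(\tau^2),$$
which forces $\nu=g$.

## 4. Proof of Theorem 1

**Lemma 4.** *Let $U$ be smooth on $\mathbb T^m$ and $A=A(U)$. For $0<\varepsilon\le1$, let $r^\varepsilon_s(y)$ be a bounded continuous vector field on $[0,\infty)\times\mathbb R^m$, Lipschitz in $y$ uniformly in $s$, such that*
$$R_\varepsilon:=\varepsilon\int_0^{t/\varepsilon^2}\|r_s^\varepsilon\|_\infty\,ds\to0 .$$
*Let $dY_s=(-\nabla U+r_s^\varepsilon)(Y_s)\,ds+\sqrt{2\sigma}\,dB_s$. Then, uniformly in the law of $Y_0$,*
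$$d_2\big(\operatorname{Law}(\varepsilon Y_{t/\varepsilon^2}),\;T_t^A\operatorname{Law}(\varepsilon Y_0)\big)\to0 .$$

*Proof.* First let $Y_0=y_0$ be deterministic. Fix $\xi\in\mathbb R^m$, and put $h(y)=\xi\cdot y+\psi_\xi(y)$ and $\lambda=\xi\cdot A\xi$. Then $Lh=0$. By (6), the periodic function $\sigma|\nabla h|^2$ has $g_U$-mean $\lambda$. So (F1) gives a periodic $\theta$ with $L\theta=\lambda-\sigma|\nabla h|^2$. Set
$$f=\exp(\varepsilon h+\varepsilon^2\theta).$$
Since $\nabla h$ and $\nabla\theta$ are bounded,
$$\begin{aligned}\frac{Lf+r_s^\varepsilon\cdot\nabla f}{f}&=\varepsilon^2L\theta+\sigma|\varepsilon\nabla h+\varepsilon^2\nabla\theta|^2+r_s^\varepsilon\cdot(\varepsilon\nabla h+\varepsilon^2\nabla\theta)\\&=\varepsilon^2\lambda+O\big(\varepsilon^3+\varepsilon\|r_s^\varepsilon\|_\infty\big),\end{aligned}$$
with a constant depending only on $U$, $\beta$ and $\xi$.

The drift is bounded, so $Y$ has Gaussian tails on bounded time intervals. The stochastic integral in Itô's formula for $f(Y_s)$ therefore has mean zero. As $f>0$, we get
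$$\frac d{ds}\log\mathbb Ef(Y_s)=\varepsilon^2\lambda+O\big(\varepsilon^3+\varepsilon\|r_s^\varepsilon\|_\infty\big).$$
Integrate over $[0,t/\varepsilon^2]$ and use that $\log f(y)=\varepsilon\,\xi\cdot y+O(\varepsilon)$ uniformly in $y$. For the displacement $D=\varepsilon(Y_{t/\varepsilon^2}-y_0)$, this gives
$$\big|\log\mathbb E\,e^{\xi\cdot D}-t\,\xi\cdot A\xi\big|\le C_\xi\,(\varepsilon+\varepsilon t+R_\varepsilon),\tag{7}$$
with $C_\xi$ independent of $y_0$.

The Laplace transform of $\mathcal N(0,2tA)$ is $e^{t\xi\cdot A\xi}$. By (F2), $\operatorname{Law}(D)\to\mathcal N(0,2tA)$ in $d_2$ for every choice of starting points $y_0=y_0(\varepsilon)$. The convergence is thus uniform in $y_0$. For random $Y_0$, condition on $Y_0$, translate by $\varepsilon Y_0$, and use the convexity of $d_2^2$. ∎

**Proof of Theorem 1.** Equation (1) has the form in Lemma 4, with
$$U=U_{\nu^*},\qquad r_s^\varepsilon=\nabla W*(\nu^*-\nu_s^\varepsilon).$$
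Since $d_2$ is bounded on $\mathcal P(\mathbb T^d)$, we may lower $p$ in (A) so that $1<p<2$. By (5),
$$R_\varepsilon\le C\varepsilon\int_0^{t/\varepsilon^2}s^{-p/2}\,ds=O(\varepsilon^{p-1}).$$
This proves (3). The next assertion follows because $T_t^A$ is continuous both weakly and in $d_2$.

It remains to show that $\rho_t^{\varepsilon,N}\to\delta_{S_t^\varepsilon\rho_0^\varepsilon}$ for fixed $\varepsilon$. This is classical propagation of chaos, and we recall the argument of [8]. Let $Y^1,\dots,Y^N$ be the particles, and define
$$d\bar Y^i_s=-\nabla U_{\nu_s^\varepsilon}(\bar Y_s^i)\,ds+\sqrt{2\sigma}\,dB_s^i,\qquad\bar Y_0^i=Y_0^i .$$
These equations are decoupled, and their solutions depend continuously on the starting point. So, by the assumption on the initial law, $(\bar Y_s^1,\dots,\bar Y_s^n)$ converges in law to $n$ independent copies of the McKean process at time $s$. Let $\bar\mu_s$ be the empirical measure of the $\bar Y^i_s \bmod \mathbb Z^d$. By (F3) and (5),
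$$b_N(s):=\mathbb E\|\nabla W*(\bar\mu_s-\nu_s^\varepsilon)\|_\infty\to0,$$
and $b_N$ is uniformly bounded. Subtract the equations for $Y^1$ and $\bar Y^1$. Using $\nabla W(0)=0$, the Lipschitz bounds and exchangeability, we get
$$\mathbb E|Y_s^1-\bar Y_s^1|\le\int_0^s\big(C\,\mathbb E|Y_\tau^1-\bar Y_\tau^1|+b_N(\tau)\big)\,d\tau .$$
By Gronwall's lemma the left side tends to $0$. Hence $(Y^1_s,\dots,Y_s^n)$ has the same limit law as $(\bar Y^1_s,\dots,\bar Y_s^n)$. Take $s=t/\varepsilon^2$. ∎

## 5. Proof of Theorem 2

In this section $y=(y_1,\dots,y_N)$ has law $M_N$, and $\mu^N=\frac1N\sum_i\delta_{y_i}$. Given the other particles, $y_i$ has density $g_{U_i}$, where
$$U_i(z)=V(z)+\frac1N\sum_{j\ne i}W(z-y_j).$$

**Lemma 5.** *Let $U$ be any smooth function on $\mathbb T^d$. Put $A=A(U)$ and $\omega_i=2\beta\|U_i-U\|_\infty$. Then, as quadratic forms,*
$$\mathbb E[e^{-\omega_1}]\;I_N\otimes A\ \le\ A^N\ \le\ \mathbb E[e^{\omega_1}]\;I_N\otimes A .\tag{8}$$

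*Proof.* We have $e^{-\omega_i}g_U\le g_{U_i}\le e^{\omega_i}g_U$, and $\omega_i$ does not depend on $y_i$. Let $\xi=(\xi_1,\dots,\xi_N)\in\mathbb R^{dN}$. By (6), $\xi\cdot A^N\xi$ is the minimum over $\varphi\in C^\infty(\mathbb T^{dN})$ of
$$\sigma\,\mathbb E|\xi+\nabla\varphi|^2=\sum_i\mathbb E\Big[\sigma\int_{\mathbb T^d}|\xi_i+\nabla_{y_i}\varphi|^2\,g_{U_i}(y_i)\,dy_i\Big].$$
For every $\varphi$, the $i$-th bracket is at least $e^{-\omega_i}\,\xi_i\cdot A\xi_i$, by (6) in the variable $y_i$. For $\varphi(y)=\sum_j\psi_{\xi_j}(y_j)$, built from the correctors of $U$, the $i$-th bracket is at most $e^{\omega_i}\,\xi_i\cdot A\xi_i$. All the $\omega_i$ have the same law, so (8) follows. ∎

The next lemma is due to Messer and Spohn [9]. The proof given is the usual large deviation upper bound.

**Lemma 6.** *If $F$ has a unique minimiser $\nu^{\min}$, then $\mu^N\to\nu^{\min}$ in probability.*

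*Proof.* Since $H_N=NG(\mu^N)-W(0)/2$, we can write $M_N=Z_N^{-1}e^{-N\beta G(\mu^N)}$. Put $F_0=\min F$. Under $(\nu^{\min})^{\otimes N}$, the mean of $G(\mu^N)$ is $G(\nu^{\min})+O(1/N)$. Jensen's inequality for this product measure gives
$$\log Z_N\ge-N\beta F_0-C.\tag{9}$$

Let $\nu\ne\nu^{\min}$. By (F4) there are $\delta>0$ and a continuous $\varphi$ with $\int e^\varphi dx=1$ such that $\nu$ lies in the open set
$$\mathcal O=\Big\{\mu:\int\varphi\,d\mu+\beta G(\mu)>\beta F_0+\delta\Big\}.$$
If $\mu^N\in\mathcal O$, then $e^{-N\beta G(\mu^N)}\le e^{-N(\beta F_0+\delta)}\prod_ie^{\varphi(y_i)}$. Integrating and using (9) gives $M_N(\mu^N\in\mathcal O)\le e^{C-N\delta}$. The complement of an open neighbourhood of $\nu^{\min}$ is compact, so it is covered by finitely many such sets $\mathcal O$. ∎

**Proof of Theorem 2.** Under either hypothesis, $\mu^N\to\nu^{\min}$ in probability, by Lemma 6 or by (F3). Take $U=U_{\nu^{\min}}$ in Lemma 5. By (5),
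$$\omega_1\le C\big(d_2(\mu^N,\nu^{\min})+1/N\big).$$
Thus $\omega_1$ is uniformly bounded and tends to $0$ in probability. Both scalar factors in (8) tend to $1$, which proves (4).

Lemma 4, with $m=dN$, $U=H_N$ and $r^\varepsilon=0$, gives $\lim_{\varepsilon\to0}\rho_t^{\varepsilon,N}=T_t^{A^N}\rho_0^N$. The $n$-particle marginal of this measure is the $n$-particle marginal of $\rho_0^N$ convolved with $\mathcal N(0,2tA^N_{[n]})$, where $A^N_{[n]}$ is the upper left $dn\times dn$ block of $A^N$. By (4), it converges weakly to
$$\Big(\int\rho^{\otimes n}\,\Pi_0(d\rho)\Big)*\mathcal N(0,2tA)^{\otimes n}=\int(T_t^A\rho)^{\otimes n}\,\Pi_0(d\rho).\qquad∎$$

## 6. Proof of Corollary 3

**(a)** Let $k_\tau$ be the kernel of $e^{\tau\Delta}$ on $\mathbb T^d$, and set
$$c_d=\int_0^\infty e^\tau\|\nabla k_\tau\|_{L^1}\,d\tau .\tag{10}$$
This is finite, because $\|\nabla k_\tau\|_{L^1}$ is $O(\tau^{-1/2})$ at $0$ and $O(e^{-4\pi^2\tau})$ at infinity.

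Let $\nu^*$ be a minimiser of $F$, hence a steady state. For any probability solution $\nu_s$ of (2), the difference $u_s=\nu_s-\nu^*$ satisfies Duhamel's formula
$$u_s=k_{\sigma s}*u_0+\int_0^s\nabla\cdot\Big(k_{\sigma(s-\tau)}*\big[u_\tau\nabla U_{\nu_\tau}+\nu^*\,(\nabla W*u_\tau)\big]\Big)\,d\tau .$$
In total variation norm, the square bracket is at most $K\|u_\tau\|$. Since $u_0$ has mass zero, the first term is at most $2\|k_{\sigma s}-1\|_{L^1}\le Ce^{-\sigma s}$. So for every $S$, the finite number $\Lambda=\sup_{s\le S}e^{\sigma s}\|u_s\|$ satisfies $\Lambda\le C+\beta c_dK\Lambda$. Therefore
$$\|\nu_s-\nu^*\|\le\frac{C\,e^{-\sigma s}}{1-\beta c_dK}$$
for all initial data.

It follows that $\nu^*$ is the only steady state, and hence the only minimiser. Condition (A) holds because $d_2^2\le C\|\cdot\|$ on the torus. Theorems 1 and 2 now give the same limit.

**(b)** Let
$$I_0(a)=\int_0^1e^{a\cos2\pi x}dx=\sum_{j\ge0}\frac{(a/2)^{2j}}{(j!)^2},\qquad \nu_a=\frac{e^{a\cos2\pi x}}{I_0(a)},\qquad q=\frac{I_0'}{I_0}.$$
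Then $q(a)$ and $q'(a)$ are the mean and variance of $\cos2\pi x$ under $\nu_a$. The function $q$ is odd and strictly increasing, with $q(\infty)=1$.

*Steady states.* Put $v(x)=(\cos2\pi x,\sin2\pi x)$. Then $-\beta U_\nu=\alpha\cdot v$, where $\alpha=\beta(\eta e_1+\int v\,d\nu)$. If $\nu$ is steady, then $\nu\propto e^{\alpha\cdot v}$, and by reflection symmetry $\int v\,d\nu$ is a multiple of $\alpha$. The nonzero vector $\eta e_1$ is then a multiple of $\alpha$ too. So the steady states are exactly the $\nu_a$ with
$$a=\beta(\eta+q(a)).\tag{11}$$

Zero is not a root of (11). A positive root solves $1/\beta=\eta/a+q(a)/a$. The series for $I_0$ shows that $q(a)/a$ is the mean of $1/(2j+2)$ under weights proportional to $(a/2)^{2j}/(j!)^2$. Its derivative is $\frac2a\operatorname{Cov}\big(j,\frac1{2j+2}\big)\le0$. Thus $\eta/a+q(a)/a$ decreases strictly from $\infty$ to $0$, and there is exactly one positive root $a_+$.

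A negative number $-b$ is a root exactly when $q(b)>\eta$ and $\beta=b/(q(b)-\eta)$. On $(q^{-1}(\eta),\infty)$, this function of $b$ is continuous and positive, and it tends to $\infty$ at both ends. Its range is therefore $[\beta_c,\infty)$ for some $\beta_c>0$.

If $a<0$, the half-period translate $\nu_{-a}$ of $\nu_a$ has the same entropy and interaction energy, and strictly smaller $\int V\,d\nu$. So $\nu_a$ is not a minimiser. Since minimisers exist and are steady, $\nu_{a_+}$ is the unique one.

*The two limits.* In one dimension the cell problem says that $g_U(1+\Psi')$ is constant. As $\int\Psi'=0$, the constant is $1/\int g_U^{-1}$. Hence, for every root $a$ of (11),
$$A_{\nu_a}=\sigma/I_0(a)^2 .$$
Let $\nu^*=\nu_{a_-}$, with $a_-$ a negative root. For the stated data, $\nu_s^\varepsilon=\nu^*$ for all $s$ and $\varepsilon$, so (A) holds. Also $\rho_0^\varepsilon\to\delta_0$. Theorems 1 and 2 give
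$$\lim_{\varepsilon\to0}\lim_{N\to\infty}\rho_t^{\varepsilon,N}=\delta_{\mathcal N(0,\,2\sigma t/I_0(a_-)^2)},\qquad\lim_{N\to\infty}\lim_{\varepsilon\to0}\rho_t^{\varepsilon,N}=\delta_{\mathcal N(0,\,2\sigma t/I_0(a_+)^2)} .$$
Since $I_0$ is a strictly increasing function of $|a|$, equality would force $a_-=-a_+$. Adding (11) for these two roots would then give $0=2\beta\eta$, which is false. ∎
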